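\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{Families of quadrics and the Furstenberg set problem under the polynomial Wolff axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove, in every dimension $n \geq 6$, the Furstenberg set conjecture of Wang and Wu for tubes obeying the polynomial Wolff axioms. For large $n$ the conjectured exponent is wrong by an amount proportional to $n$, even if the axioms are imposed for all Borel sets. The starting point is Zhang's observation that lines on a quadric can have more incidences than linear examples predict. We spread the lines over a lattice of quadrics, so that no single variety holds too many of them. To verify the axioms we combine an exponential sum estimate with Wongkew's theorem that a polynomial of low degree cannot have a dense zero set.
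\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Furstenberg set problem in high dimensions}

Suppose that a subset of $\R^n$ contains an $s$-dimensional piece of a line in every direction. How small can its dimension be? This is the Furstenberg set problem, see \cite{wolff}. Zhang \cite{zhang} solved a discrete model of it, with points and lines in place of balls and tubes, and obtained the exponent $\frac{n-1}{2} + \frac{n+1}{2}s$.

In the plane the problem was settled by Orponen and Shmerkin \cite{os} and Ren and Wang \cite{rw}, in a stronger form that allows any $t$-dimensional family of lines. In higher dimensions the size of the family is not the right hypothesis, since all the lines might lie in a subspace or on a quadric. The polynomial Wolff axioms of Guth and Zahl \cite{gz} forbid every concentration of this kind, and Katz and Rogers \cite{kr} showed that tubes with separated directions obey them. Wang and Wu \cite{ww} used these axioms to formulate an $n$-dimensional version of the planar theorem.

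We need some notation to state it. A \emph{$\delta$-tube} is the closed $\delta$-neighborhood of a unit segment. Two tubes are \emph{essentially distinct} if they share at most half of their volume. We write $|X|$ for Lebesgue measure, and $|X|_\rho$ for the least number of $\rho$-balls that cover $X$. A nonempty set $Y$ is a \emph{$(\delta, s, C)$-set} if $|Y \cap B|_\delta \leq C\rho^s |Y|_\delta$ for every ball $B$ of radius $\rho \in [\delta, 1]$. A semialgebraic set has \emph{complexity} at most $E$ if it is a Boolean combination of at most $E$ polynomial inequalities of degree at most $E$.

For a set $\T$ of tubes let $\T[U] = \{T \in \T : T \subseteq U\}$. We say that $\T$ obeys the \emph{$t$-Frostman polynomial Wolff axiom with error $C$} if
\begin{equation}\label{pwa}
\#\T[U] \leq C |U|^t \, \#\T
\end{equation}
for all semialgebraic $U$ whose complexity is below a bound independent of $\delta$. Our results hold for any choice of that bound.

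\begin{conj}[Wang--Wu {\cite[Conjecture 0.15]{ww}}]\label{conj}
Let $n \geq 4$, $0 < s \leq 1$ and $0 < t < 2$. For each $\varepsilon > 0$ there is $\eta > 0$ such that the following holds for small $\delta$. If a set $\T$ of $\delta$-tubes in $\R^n$ obeys the $t$-Frostman polynomial Wolff axiom with error $\delta^{-\eta}$, and each $T \in \T$ carries a $(\delta, s, \delta^{-\eta})$-set $Y(T) \subseteq T$, then
\begin{equation}\label{conjbound}
\Big| \bigcup_{T \in \T} Y(T) \Big|_\delta \geq \delta^{-\min\{s + (n-1)t,\ \frac{n-1}{2}t + \frac{n+1}{2}s,\ n-1+s\} + \varepsilon}.
\end{equation}
\end{conj}

The second exponent comes from lattices and equals Zhang's exponent when $t = 1$. The third comes from the product of a hyperplane and an $s$-dimensional set, and it is the minimum when $s + t \geq 2$. So the conjecture asserts in particular that nothing beats this product once $t \geq 2 - s$.

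The planar analogue of (\ref{conjbound}) is the theorem of \cite{rw}. The lattice exponent is confirmed for well-spaced tubes in $\R^2$ and $\R^3$ by Guth, Solomon and Wang \cite{gsw}. Other high-dimensional versions of the problem, with different hypotheses, are treated in \cite{cs, os2, cswz}. It is pointed out in \cite{ww} that testing (\ref{pwa}) on convex sets alone would not suffice for $n \geq 4$, because of the tubes near a single quadric. The polynomial axiom was chosen to exclude that example. We know of no earlier counterexample to Conjecture \ref{conj}.

\subsection{Counterexamples}

From now on $A \lesssim B$ means $A \leq CB$, where $C$ may depend on the dimension, on the exponents and on the complexity $E$, but not on $\delta$ or on the set $U$. We write $A \sim B$ if $A \lesssim B \lesssim A$, and $\delta$ is always small enough.

\begin{thm}[Main theorem]\label{main}
Let $n \geq 6$, and let
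\begin{equation}\label{range}
0 < s < \nu \leq \frac{n-5}{3n-11}, \qquad t = 2 - \frac{6\nu}{n+1-(3n-11)\nu}.
\end{equation}
There is a set $\T$ of essentially distinct $\delta$-tubes in $\R^n$, with a $(\delta, s, O(1))$-set $Y(T) \subseteq T$ for each $T \in \T$, such that:
\begin{enumerate}
\item[(a)] for every $E$, and every semialgebraic set $U$ of complexity at most $E$, we have $\#\T[U] \lesssim |U|^t \, \#\T$;
\item[(b)] $\big| \bigcup_{T} Y(T) \big|_\delta \lesssim \delta^{-(n-1+s) + (\nu - s)}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $n \geq 6$ and $0 < s < \frac{n-5}{3n-11}$. Then Conjecture \ref{conj} is false for all $t$ in a neighborhood of $2 - s$.
\end{cor}

Indeed, at $\nu = s$ the denominator in (\ref{range}) exceeds $6$. So we still have $t > 2 - s$ for some $\nu > s$. Property (a) remains true when $t$ is lowered, since it is trivial for $|U| \geq 1$. The minimum in (\ref{conjbound}) is continuous in $t$ and equals $n - 1 + s$ at $t = 2-s$, so (b) contradicts it.

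Thus both the second and the third exponent in (\ref{conjbound}) fail. For a numerical instance take $n = 6$, $s = \frac{1}{14}$ and $\nu = \frac{1}{13}$. Then $t = \frac{27}{14}$, and the union has exponent at most $5 + s - \frac{1}{182}$ instead of $5 + s$.

In large dimensions the failure is much bigger, and it cannot be repaired by testing (\ref{pwa}) on more sets.

\begin{thm}[The size of the failure]\label{large}
Let $0 < s < \frac13$ and $1 < t < 2$, and suppose that $(1-3s)(2-t)(n-1) \geq 9$. There is a set $\T$ of essentially distinct $\delta$-tubes in $\R^n$, with $(\delta, s, O(1))$-sets $Y(T) \subseteq T$, such that $\#\T[U] \lesssim |U|^t \, \#\T$ for every Borel set $U$, and
\begin{equation}\label{largebound}
\Big| \bigcup_{T} Y(T) \Big|_\delta \lesssim \delta^{-(n-1+s) + c(2-t)(n-1)}, \qquad c = \frac{(1-3s)^2}{108}.
\end{equation}
No such family exists with $c > 1$.
\end{thm}

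The last sentence is an easy counting bound. It shows that in this range the largest possible saving over $n-1+s$ has order exactly $(2-t)(n-1)$ for fixed $s$. Conjecture \ref{conj} predicts no saving at all when $t \geq 2-s$.

Our method does not reach the lowest dimensions (see Remark \ref{limit}). It also says nothing about $t \leq 1$, the range that contains the Kakeya problem and the original Furstenberg set problem. So we leave the following open.

\begin{prob}
Does Conjecture \ref{conj} hold for $n = 4$ and $n = 5$? Does it hold in all dimensions when $t \leq 1$?
\end{prob}

\subsection{Ingredients: quadrics, and polynomials whose zero sets are not dense}

We use two ideas from \cite{zhang}. The first appears in Section 5 of that paper and goes back to Tao \cite{tao}. A line must satisfy three equations to lie on a quadric, but only two to lie in a hyperplane, and this difference can defeat a conjecture modeled on linear examples.

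Let $\tau$ be the first coordinate and let $\varphi$ be a polynomial on $\R^n$. Keep only the lines along which $\varphi$, as a polynomial in $\tau$, has coefficients within $O(\delta)$ of $N\delta\Z$. Let $Y(T)$ consist of the points where $\tau$ is a fraction with denominator at most $\delta^{-s/2}$, as in the lattice examples of \cite{wolff, zhang}. At those points $\varphi$ takes few values.

If $\varphi$ is linear, we beat the exponent $n-1+s$ once $N$ is larger than $\delta^{-s/2}$. But then a single hyperplane is close to a proportion $(N\delta)^2 > \delta^{2-s}$ of the lines, and (\ref{pwa}) forces $t < 2-s$. This agrees with the conjecture. If $\varphi$ is quadratic, we need $N$ larger than $\delta^{-s}$. In return the lines are shared among $(N\delta)^{-3}$ quadrics. For $s < \frac13$ each quadric can hold less than a proportion $\delta^2$ of them, and the obstruction is gone.

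The real work is to show that no other set $U$ holds too many tubes. A tube in $U$ is determined by its points in two slices of $U$, so we must count pairs of points at which three quadratic polynomials are close to a lattice. In \cite{zhang} a count of this type is done by the circle method. Here the variables range over unknown sets, and we use Poisson summation and the standard $L^2$ bound for a bilinear phase. That is enough for Theorem \ref{large}.

To come down to $n = 6$ we need the second idea, which is the main tool of \cite{zhang}: an algebraic set of low degree cannot come close to too many separated points.

\begin{thm}[Wongkew \cite{wongkew}]\label{wongkew}
Let $P$ be a nonzero polynomial of degree $D$ on $\R^k$ and let $0 < \rho < 1$. The points of the unit cube within distance $\rho$ of $\{P = 0\}$ form a set of volume at most $C_k D \rho$.
\end{thm}

We apply it to planar sections of $U$. The outcome is that a section either sees the lattice with reduced density, or has so little area that the exponential sum estimate improves.

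We also use two standard facts, for which see \cite{bpr}. A set defined from semialgebraic sets of bounded complexity by a fixed first-order formula is semialgebraic of bounded complexity (Tarski--Seidenberg). A semialgebraic set of bounded complexity has $O(1)$ connected components (Oleinik--Petrovskii--Thom--Milnor).

\section{The construction}\label{construction}

One construction serves for both theorems. Fix $0 < s < \nu < \frac13$ and integers $m \geq 3$, $r \geq 1$ with $r(m+2) \leq n-1$. For Theorem \ref{main} we will take $r = 1$ and $m = n-3$. Put
\[
d = n-1, \qquad N = \delta^{-\nu}, \qquad \sigma = N\delta, \qquad q = \delta^{-s/2}.
\]

We first describe one \emph{block}. Write a point of $\R \times \R^{m+2}$ as $(\tau, z, x)$, with $z = (z_1, z_2) \in \R^2$ and $x \in \R^m$. Let
\begin{equation}\label{phi}
\varphi(\tau, z, x) = z_1 + \tau z_2 - |x|^2 .
\end{equation}
We regard a line as the graph of an affine map $\ell(\tau) = (w + \tau u,\, y + \tau v)$. Then $\varphi(\tau, \ell(\tau))$ is a quadratic polynomial in $\tau$. Its coefficients of $1, \tau, \tau^2$ form the vector
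\begin{equation}\label{Phi}
\Phi(\ell) = \big(w_1 - |y|^2,\ \ u_1 + w_2 - 2y \cdot v,\ \ u_2 - |v|^2\big).
\end{equation}

Now split $\R^d$ into $r$ blocks $\R^{m+2}$ and $d - r(m+2)$ remaining coordinates. A line $\ell(\tau) = \ell_0 + \tau \ell_1$ in $\R \times \R^d$ has a component $\ell^{(i)}$ in the $i$-th block. Let $h = C_1 \delta$, where $C_1 \geq 2$ is a large constant. Let $L$ be the set of lines such that
\[
(\ell_0, \ell_1) \in h\Z^{2d} \cap [0, 1/n]^{2d}
\]
and such that, for each $i$, every coordinate of $\Phi(\ell^{(i)})$ is within $h$ of $\sigma\Z$.

For $\ell \in L$ let $T_\ell$ be the $\delta$-tube around the unit segment that starts at $(0, \ell_0)$ and has direction $(1, \ell_1)$. Since $|\ell_1| < 1$, this segment contains the part of the line with $0 \leq \tau \leq \frac12$. The tubes are essentially distinct if $C_1$ is large. Let $\T = \{T_\ell : \ell \in L\}$.

Finally, let $F$ be the set of rational numbers in $[0, \frac12]$ with denominator at most $q$. Let $Y(T_\ell)$ be the union of the $\delta$-balls centered at $(\tau, \ell(\tau))$, $\tau \in F$.

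\begin{lem}[Basic counts]\label{counts}
We have $\#\T \sim \delta^{-2d} N^{-3r}$. Each $Y(T)$ is a $(\delta, s, O(1))$-set, and
\[
\Big| \bigcup_T Y(T) \Big|_\delta \lesssim \delta^{-(d+s) + r(\nu - s)}.
\]
\end{lem}

\begin{proof}
Fix all parameters of $\ell$ except $w_1, u_1, u_2$ in each block. By (\ref{Phi}), each of these $3r$ parameters must lie within $h$ of a translate of $\sigma\Z$, and so has $\sim \sigma^{-1}$ admissible values. Hence $\#\T \sim \delta^{-(2d - 3r)}\sigma^{-3r} = \delta^{-2d}N^{-3r}$.

The set $F$ has $\sim q^2 = \delta^{-s}$ elements, and they are $\delta^s$-separated. So a ball of radius $\rho \in [\delta, 1]$ meets a proportion $\lesssim \delta^s + \rho \lesssim \rho^s$ of the balls in $Y(T)$. This proves the second claim.

Fix $\tau \in F$, with denominator $l \leq q$. For $\ell \in L$ the number $\varphi(\tau, \ell^{(i)}(\tau))$ is bounded and lies within $O(\delta)$ of $\sigma l^{-2}\Z$. Up to $O(\delta)$ it therefore takes $O(q^2/\sigma)$ values. By (\ref{phi}), this value and the other coordinates of the block determine $z_1$ up to $O(\delta)$. Hence the points $\ell(\tau)$, $\ell \in L$, are covered by
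\[
\lesssim \delta^{-(d-r)} (q^2/\sigma)^r = \delta^{-d + r(\nu - s)}
\]
balls of radius $\delta$. Now sum over $\tau \in F$.
\end{proof}

\section{Counting tubes through two slices}\label{slices}

In this section $U \subseteq \R^n$ is any Borel set with $0 < |U| \leq 1$. Other sets need not be considered, since a null set contains no tube and the desired bound is trivial for $|U| > 1$. Write $U_\tau = \{p \in \R^d : (\tau, p) \in U\}$.

\begin{lem}[Choice of the slices]\label{choice}
There are $\tau_0, \tau_1 \in [0, \frac12]$ with $|\tau_0 - \tau_1| \geq \frac{1}{10}$ and $|U_{\tau_0}|, |U_{\tau_1}| \leq 100|U|$, such that the linear form
\[
b(k) = k_0 \tau_0\tau_1 - k_1(\tau_0 + \tau_1) + k_2
\]
satisfies $|b(k)| \geq c_0 N^{-2}$ for all $k \in \Z^3$ with $0 < |k| \leq 2N$. Here $c_0 > 0$ is an absolute constant.
\end{lem}

\begin{proof}
By Chebyshev's inequality, the $\tau \in [0, \frac12]$ with $|U_\tau| \leq 100|U|$ have measure at least $0.49$. So the pairs that satisfy the first three inequalities have measure at least $0.49^2 - 0.1 > 0.1$.

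The map $(\tau_0, \tau_1) \mapsto (\tau_0 + \tau_1, \tau_0\tau_1)$ takes values in $[0,1]^2$ and is at most two-to-one. On our pairs its Jacobian is at least $\frac{1}{10}$ in absolute value. For a nonzero $(k_0, k_1) \in \Z^2$, the points $(\xi_1, \xi_2) \in [0,1]^2$ at which $k_0 \xi_2 - k_1 \xi_1$ is within $c_0N^{-2}$ of an integer have measure at most $2c_0N^{-2}$. There are $O(N^2)$ relevant $(k_0, k_1)$. So we discard a set of pairs of measure $O(c_0)$, and some pair survives if $c_0$ is small. When $k_0 = k_1 = 0$ we have $|b(k)| \geq 1$.
\end{proof}

Fix such $\tau_0, \tau_1$ and put $\Delta = \tau_1 - \tau_0$. In one block, a line is determined by the two points $p = (z, x) = \ell(\tau_0)$ and $p' = (z', x') = \ell(\tau_1)$, through
\[
\ell(\tau) = \Delta^{-1}\big( (\tau_1 - \tau) p + (\tau - \tau_0) p' \big).
\]
We write $\Phi(p, p')$ for $\Phi(\ell)$. On substituting into (\ref{phi}), the only term that involves both $p$ and $p'$ is $2\Delta^{-2} (\tau - \tau_0)(\tau - \tau_1)\, x \cdot x'$. Hence
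\begin{equation}\label{split}
\Phi(p, p') = \Phi_0(p) + \Phi_1(p') + 2\Delta^{-2} (x \cdot x')\, (\tau_0\tau_1,\ -\tau_0 - \tau_1,\ 1)
\end{equation}
for some functions $\Phi_0$ and $\Phi_1$.

The variable $z$ enters only through $\Delta^{-1}(\tau_1 - \tau)(z_1 + \tau z_2)$, whose coefficients are $\Delta^{-1}(\tau_1 z_1,\ \tau_1 z_2 - z_1,\ -z_2)$. So if $p$ and $\tilde p$ differ only in the $z$ variable, then
\begin{equation}\label{bilip}
|\Phi(p, p') - \Phi(\tilde p, p')| \sim |p - \tilde p| .
\end{equation}
The same holds for the variable $z'$.

Let $C_2$ be a large constant. Define $\chi(p, p') = N^3$ if $\Phi(p, p')$ is within $C_2\delta$ of $\sigma\Z^3$, and $\chi(p, p') = 0$ otherwise.

\begin{lem}[From tubes to pairs of points]\label{pairs}
Let $A, A' \subseteq [-1,1]^d$ be measurable. Suppose that they contain the $\frac{\delta}{2}$-balls around $\ell(\tau_0)$ and $\ell(\tau_1)$, respectively, whenever $T_\ell \in \T[U]$. Then
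\[
\frac{\#\T[U]}{\#\T} \lesssim \int_A \int_{A'} \prod_{i=1}^r \chi\big(p^{(i)}, p'^{(i)}\big) \, dp' \, dp .
\]
\end{lem}

\begin{proof}
For each $T_\ell \in \T[U]$ consider the lines whose parameters are within $\delta/10$ of $(\ell_0, \ell_1)$. These balls in the parameter space are disjoint. Each line in them has $(p, p') \in A \times A'$, and the integrand there equals $N^{3r}$ if $C_2$ is large. The linear change from $(\ell_0, \ell_1)$ to $(p, p')$ has Jacobian $\sim 1$. So the integral is $\gtrsim \delta^{2d} N^{3r}\, \#\T[U]$, and we apply Lemma \ref{counts}.
\end{proof}

For a function $f$ on $D = [-1,1]^{m+2}$ put $f^{\sharp}(x) = \int |f(z, x)|\, dz$. Put also
\[
\theta = (\delta N^3)^{m/2}.
\]

\begin{lem}[Exponential sum estimate]\label{weyl}
There are a constant $C_3$ and a real function $K$ on $D \times D$ such that $\chi \leq C_3 + K$, $|K| \lesssim N^3$, and
\begin{equation}\label{weylbound}
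\Big| \int_D \int_D K(p, p') f(p) g(p') \, dp' \, dp \Big| \lesssim \theta\, \|f^\sharp\|_{L^2(\R^m)} \|g^\sharp\|_{L^2(\R^m)}
\end{equation}
for all $f, g \in L^2(D)$.
\end{lem}

\begin{proof}
Write $e(\xi) = e^{2\pi \mathrm{i}\xi}$. Choose a Schwartz function $\psi \geq 0$ on $\R^3$ such that $\psi \geq 1$ on the ball of radius $C_2$ and $\widehat\psi$ is supported in the unit ball. By Poisson summation,
\[
\chi \leq N^3 \sum_{a \in \sigma\Z^3} \psi\Big(\frac{\Phi - a}{\delta}\Big) = \sum_{k \in \Z^3,\ |k| \leq N} \widehat\psi(k/N)\, e(k \cdot \Phi/\sigma).
\]
Let $C_3 = \widehat\psi(0)$, and let $K$ be the sum of the terms with $k \neq 0$. There are $O(N^3)$ terms, so $|K| \lesssim N^3$.

Fix $k \neq 0$ and put $\beta = 2b(k)/(\sigma\Delta^2)$. By (\ref{split}),
\[
\int_D\int_D e(k \cdot \Phi/\sigma) f(p) g(p')\, dp'\, dp = \int_{\R^m}\int_{\R^m} e(\beta\, x \cdot x') f_k(x) g_k(x')\, dx'\, dx,
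\]
where $f_k(x) = \int f(z,x)\, e(k \cdot \Phi_0(z,x)/\sigma)\, dz$ and $g_k$ is defined in the same way. We have $|f_k| \leq f^\sharp$ and $|g_k| \leq g^\sharp$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the integral is at most $|\beta|^{-m/2} \|f^\sharp\|_2 \|g^\sharp\|_2$ in absolute value.

By Lemma \ref{choice}, the numbers $b(k)$ with $|k| \leq N$ are $c_0N^{-2}$-separated, and $b(0) = 0$. Since $m \geq 3$, we get
\[
\sum_{0 < |k| \leq N} \Big( \frac{\sigma}{|b(k)|} \Big)^{m/2} \lesssim (\sigma N^2)^{m/2} \sum_{l \geq 1} l^{-m/2} \lesssim \theta. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the consequence of Theorem \ref{wongkew} that we need.

\begin{lem}[Covering a planar semialgebraic set]\label{planar}
Let $Z \subseteq [-1,1]^2$ be semialgebraic of bounded complexity. Suppose that its $\frac\delta2$-neighborhood has area at most $\alpha$. Then
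\begin{equation}\label{cover}
|Z|_\sigma \lesssim \frac{\alpha}{\sigma^2} + \frac{1}{\sigma} \qquad \text{and} \qquad |Z|_\sigma \lesssim \frac{\alpha}{\delta\sigma} + 1.
\end{equation}
\end{lem}

\begin{proof}
Tile the plane by squares of side $\sigma$. At most $\alpha/\sigma^2$ of them lie inside $Z$, and every other square that meets $Z$ also meets its boundary. The boundary lies in the zero set of the product of the nonzero polynomials that define $Z$. This product has bounded degree. By Theorem \ref{wongkew}, the squares that meet the boundary have total area $O(\sigma)$. This gives the first bound.

For the second, let $X$ be a maximal $4\sigma$-separated subset of $Z$, so that $|Z|_\sigma \lesssim \#X$. A component of $Z$ of diameter at most $2\sigma$ contains at most one point of $X$, and there are $O(1)$ components. If $z \in X$ lies in a larger component, then that component meets every circle of radius at most $\sigma$ about $z$. So the $\frac\delta2$-neighborhood of $Z$ has area $\gtrsim \delta\sigma$ inside the open disc of radius $2\sigma$ about $z$. These discs are disjoint, and hence there are $O(\alpha/(\delta\sigma))$ such points $z$.
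\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the construction of Section \ref{construction} with $r = 1$ and $m = n-3$. Note that $\nu < \frac13$ by (\ref{range}). Lemma \ref{counts} gives (b) and the claim on $Y(T)$, so it remains to prove (a).

Let $U$ be semialgebraic of complexity at most $E$, with $0 < |U| \leq 1$, and choose $\tau_0, \tau_1$ by Lemma \ref{choice}. Let $A$ be the set of $p \in [-1,1]^d$ such that the $\frac\delta2$-ball around $p$ lies in $U_{\tau_0}$. Define $A'$ in the same way from $U_{\tau_1}$. These sets are semialgebraic of bounded complexity.

If $T_\ell \subseteq U$, then $U_{\tau_0}$ and $U_{\tau_1}$ contain the $\delta$-balls around $\ell(\tau_0)$ and $\ell(\tau_1)$. So Lemma \ref{pairs} applies, and it suffices to prove
\begin{equation}\label{goal}
\int_A \int_{A'} \chi \lesssim |U|^t .
\end{equation}

For $x \in \R^m$ let $A_x = \{z : (z, x) \in A\}$, and let $\alpha(x)$ be the area of
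\[
\{z \in [-2,2]^2 : (z, x) \in U_{\tau_0}\}.
\]
This last set contains the $\frac\delta2$-neighborhood of $A_x$, and $\int \alpha(x)\, dx \leq 100|U|$. We say that $x$ has
\[
\text{type 1 if } \alpha(x) \geq \sigma, \quad \text{type 2 if } \delta\sigma \leq \alpha(x) < \sigma, \quad \text{type 3 if } \alpha(x) < \delta\sigma .
\]
Put $\mu_1 = 1$, $\mu_2 = \sigma$ and $\mu_3 = \delta\sigma$. If $x$ has type $j$, then
\begin{equation}\label{types}
\alpha(x) \lesssim \mu_j \qquad \text{and} \qquad \delta^2 |A_x|_\sigma \lesssim N^{j-3} \alpha(x).
\end{equation}
The first inequality is clear. The second follows from the first bound in (\ref{cover}) for type 1, and from the second bound for type 2. For type 3 the second bound gives $|A_x|_\sigma \lesssim 1$, while $\alpha(x) \gtrsim \delta^2$ if $A_x$ is nonempty.

Split $A$ into three parts according to the type of $x$, and split $A'$ in the same way. Let $I$ be the integral of $\chi$ over the product of a part $P \subseteq A$ and a part $P' \subseteq A'$. Let $j$ be the smaller of the two types. By symmetry we may assume that $P$ has type $j$. We estimate $I$ in two ways.

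First fix $x$ of type $j$ and fix $p' \in P'$. Let $z$ range over a disc of radius $\sigma$. By (\ref{bilip}), $\Phi$ comes within $C_2\delta$ of only $O(1)$ points of $\sigma\Z^3$, and each of them accounts for a set of $z$ of area $O(\delta^2)$. By (\ref{types}),
\[
\int_{A_x} \chi\big((z,x), p'\big)\, dz \lesssim N^3 \delta^2 |A_x|_\sigma \lesssim N^j \alpha(x).
\]
Integrating in $x$ and $p'$ gives
\begin{equation}\label{first}
I \lesssim N^j |U|^2 .
\end{equation}

Next we apply Lemma \ref{weyl} to the indicator functions $f$ and $g$ of $P$ and $P'$. Both parts have type at least $j$, and $\mu_1 \geq \mu_2 \geq \mu_3$. So (\ref{types}) gives $\|f^\sharp\|_2^2 \lesssim \mu_j|U|$ and $\|g^\sharp\|_2^2 \lesssim \mu_j|U|$. Therefore
\begin{equation}\label{second}
I \lesssim |U|^2 + \theta\mu_j |U| .
\end{equation}

We have $1 < t < 2$, since the denominator in (\ref{range}) is at least $6$. Combining (\ref{first}) and (\ref{second}), and bounding a minimum by a geometric mean, we obtain
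\[
I \lesssim |U|^2 + \big(N^j|U|^2\big)^{t-1} \big(\theta\mu_j|U|\big)^{2-t} = |U|^2 + N^j \Big(\frac{\theta\mu_j}{N^j}\Big)^{2-t} |U|^t .
\]
Put $\kappa = \nu + \frac{m}{2}(1 - 3\nu)$. For $j = 1, 2, 3$ the quantity $\theta\mu_j N^{-j}$ equals $\delta^{\kappa}$, $\delta^{\kappa+1}$ and $\delta^{\kappa + 2 + \nu}$, respectively. Thus $I \lesssim |U|^t$ provided that
\begin{equation}\label{exponents}
j\nu \leq (2-t)(\kappa + j - 1) \qquad (j = 1, 2, 3).
\end{equation}

Since $m = n-3$, we have $2(\kappa + 2) = n + 1 - (3n-11)\nu$. So (\ref{range}) says exactly that $\kappa \geq 1$ and $2 - t = 3\nu/(\kappa+2)$. For $\kappa \geq 1$ the ratio $j/(\kappa + j - 1)$ is nondecreasing in $j$, and (\ref{exponents}) follows. Summing over the nine products $P \times P'$ proves (\ref{goal}).
\end{proof}

\begin{rem}\label{limit}
The restriction $n \geq 6$ is the limit of this construction. Let $U$ be the region $|\tau| \leq 2$, $|z| \leq C\delta$, $|x| \leq C\delta^{1/2}$, which has volume $\sim \delta^{(m+4)/2}$. The $\sim \delta^{-m}$ grid lines with $w = u = 0$ and $|y|, |v| \leq \delta^{1/2}$ belong to $L$, and their tubes lie in $U$. They make up a proportion $\sim \delta^{m+4-3\nu}$ of $\T$. Hence (a) can hold only if $t \leq 2 - \frac{6\nu}{n+1}$. This matches (\ref{range}) to first order in $\nu$, and for $n \leq 5$ it forces $t < 2-s$.
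\end{rem}

\section{Proof of Theorem \ref{large}}

Here we use many blocks, and no algebraic information about $U$.

\begin{proof}[Proof of Theorem \ref{large}]
Put $X = \frac{1}{(1-3s)(2-t)} \geq 1$, so that $d \geq 9X$ by hypothesis. Use the construction of Section \ref{construction} with
\[
\nu = \frac{1 + 3s}{6}, \qquad m = \lceil 6X \rceil, \qquad r = \Big\lfloor \frac{d}{m+2} \Big\rfloor .
\]
Then $s < \nu < \frac13$ and $m + 2 \leq 9X \leq d$. Hence $r \geq 1$ and $r \geq d/(18X)$. It follows that
\[
r(\nu - s) \geq \frac{d}{18X} \cdot \frac{1-3s}{6} = \frac{(1-3s)^2}{108}(2-t)\, d,
\]
and Lemma \ref{counts} gives (\ref{largebound}).

Let $U$ be a Borel set with $0 < |U| \leq 1$, and choose $\tau_0, \tau_1$ by Lemma \ref{choice}. Consider the operator on $D$ with the kernel $K$ of Lemma \ref{weyl}. Its norm from $L^1$ to $L^\infty$ is $O(N^3)$. Its norm on $L^2$ is $O(\theta)$, because $\|f^\sharp\|_2 \leq 2\|f\|_2$. By the Riesz--Thorin theorem, its norm from $L^{2/t}$ to $L^{2/(2-t)}$ is
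\[
\lesssim N^{3(t-1)}\theta^{2-t} = \delta^{\frac{m}{2}(1-3\nu)(2-t) - 3\nu(t-1)} \leq 1 .
\]
The last step holds because $1 - 3\nu = \frac12(1-3s)$, so that $\frac{m}{2}(1-3\nu)(2-t) \geq \frac32$, while $3\nu(t-1) < 1$.

On a bounded cube a constant kernel is also bounded between these spaces. Since $0 \leq \chi \leq C_3 + K$, the operator with kernel $\chi$ has norm $O(1)$ from $L^{2/t}$ to $L^{2/(2-t)}$.

Now take the tensor product of $r$ copies of this operator with the constant kernel $1$ in the remaining coordinates. As $\frac{2}{t} \leq \frac{2}{2-t}$, Minkowski's integral inequality bounds the norm of the tensor product by the product of the norms, which is $O(1)$. Apply Lemma \ref{pairs} with $A = U_{\tau_0} \cap [-1,1]^d$ and $A' = U_{\tau_1} \cap [-1,1]^d$. The exponent dual to $\frac{2}{2-t}$ is $\frac2t$, so we get
\[
\frac{\#\T[U]}{\#\T} \lesssim |A|^{t/2} |A'|^{t/2} \lesssim |U|^t .
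\]

It remains to prove the last sentence of the theorem. Let $\T$ and $Y$ be any family with the stated properties. Taking $U$ to be one of the tubes shows that $\#\T \gtrsim \delta^{-dt}$. A $(\delta, s, O(1))$-set has covering number $\gtrsim \delta^{-s}$, and a $\delta$-ball meets $O(\delta^{-d})$ essentially distinct tubes. Hence
\[
\Big| \bigcup_T Y(T) \Big|_\delta \gtrsim \delta^{-dt - s + d} = \delta^{-(d+s) + (2-t)d},
\]
which rules out $c > 1$.
\end{proof}

\end{document}
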